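\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{cor1}{Corollary 1}
\newtheorem*{cor2}{Corollary 2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Lscr}{\mathscr{L}}
\newcommand{\bs}{\backslash}
\newcommand{\GZip}{G\text{-}\mathtt{Zip}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Sections of the Hodge bundle over Ekedahl-Oort strata\\
via the Cayley-Hamilton theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
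\maketitle

\begin{abstract}
Koskivirta proved that on every Ekedahl-Oort stratum of a Shimura variety of
Hodge type, some power of the Hodge bundle has a canonical nowhere vanishing
section. We deduce this from the Cayley-Hamilton theorem and faithfully flat
descent. The proof uses neither the canonical filtration nor the structure
theory of zip orbits and their stabilizers. It also gives one explicit power
that works for all strata.
\end{abstract}

\section*{Introduction}

In characteristic $p$, the Siegel modular variety is partitioned into
Ekedahl-Oort strata according to the $p$-torsion of the universal abelian
scheme. This stratification extends to the special fiber $S$ of a Shimura
variety of Hodge type at a place of good reduction. There the strata $S^w$ are
the fibers of Zhang's morphism \cite{Zh}
\[
\zeta\colon S\longrightarrow \GZip^{\chi}=[E\bs G]
\]
to the stack of $G$-zips of Pink, Wedhorn and Ziegler \cite{PWZ1,PWZ2}. Thus
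$S^w$ lies over a single orbit $O^w$ of the zip group $E$ in $G$.

A Siegel embedding provides an abelian scheme $\Ascr\to S$, say of relative
dimension $g$, and with it the Hodge line bundle $\omega_S$. We prove the
following.

\begin{thm1}
Let $N$ be the exponent of the finite group $\GL_{2g}(\FF_p)$. For every
nonempty Ekedahl-Oort stratum $S^w$ and every $d\geq 1$, there is a canonical
nowhere vanishing section in
\[
H^0(S^w,\omega_S^{\otimes Nd}).
\]
\end{thm1}

Here ``canonical'' means that $\omega_S^{\otimes Nd}$ comes from a line bundle
on $[E\bs O^w]$ whose space of sections is one-dimensional, and that our
section is the pullback of a generator. With an unspecified integer $N_w$ in
place of $N$, this is the main theorem of Koskivirta's paper \cite{Ko}. As
there, it has two immediate consequences.

\begin{cor1}
Every stratum $S^w$ is quasi-affine.
\end{cor1}

\begin{cor2}
If $S$ is projective, then no stratum $S^w$ is empty.
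\end{cor2}

Two methods were known for showing that $\omega_S$ is torsion on a stratum. For
the Siegel variety, Oort \cite{Oo} uses an idea of Raynaud. He constructs the
canonical filtration of $\Ascr[p]$ over the stratum, shows that Frobenius and
Verschiebung permute its graded pieces up to twist, and takes determinants
along the cycles of this permutation. Torsion in the Hodge type case follows by
pullback. The proof in \cite{Ko} takes place on the stack. It rests on
\cite[Theorem 8.1]{PWZ1}, by which a reduced stabilizer in $E$ is a semidirect
product of a unipotent group and a finite group. That theorem depends on the
classification of the $E$-orbits and is proved by an induction over Levi
subgroups. Vasiu \cite{Va} had shown earlier, for Hodge type data, that the
identity components of the reduced stabilizers are unipotent.

The sections are now known to extend, after taking a power, to the closures of
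the strata. This is due to Koskivirta and Wedhorn \cite{KW} for the open
stratum, to Boxer \cite{Bo} for PEL types A and C, and to Goldring and
Koskivirta \cite{GK} in general. The last of these papers takes the theorem of
\cite{Ko} as its starting point. We do not treat the extension problem.

Our proof is as follows. An automorphism of a $G$-zip is a pair of conjugate
matrices $(x,y)$. Both are block triangular in suitable bases, and the diagonal
blocks of $y$ are the Frobenius twists of those of $x$. Their common
characteristic polynomial is therefore defined over $\FF_p$, and
Cayley-Hamilton gives $x^N=y^N=1$. Hence the $N$-th power of any character of
$E$ descends to a function on any orbit, and this function is the required
section. No normal form for the orbit is needed. Since the computation is valid
over every local ring, non-reduced stabilizers need no separate treatment.

The principle that conjugation invariants agree with their Frobenius twists on
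$\GZip^\chi$ also appears in the computations of its Chow ring by Brokemper
\cite{Br} and of its Grothendieck group by Cooper \cite{Co}. The passage from
stabilizers to sections is standard, and is the one used in \cite{Ko} and
\cite{KW}. Our contribution is Proposition \ref{key}, which we have not found
in the literature.

Section 1 fixes notation, and Section 2 recalls the descent of a character to
an orbit. Theorem 1 is proved in Section 3 and the corollaries in Section 4.

\section{Parametrization of Ekedahl-Oort strata}

We work over an algebraic closure $k$ of $\FF_p$, and denote a group over
$\FF_p$ and its base change to $k$ by the same letter.

\subsection{Shimura varieties of Hodge type}

The setting is that of \cite[\S1]{Ko}. Fix a Shimura datum of Hodge type, a
Siegel embedding of genus $g$, and a sufficiently small level that is
hyperspecial at $p$. Let $S$ be the geometric special fiber of the integral
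canonical model at a place above $p$. It carries an abelian scheme $\Ascr$ of
relative dimension $g$ with zero section $e$, and we put
\[
\omega_S:=\det(e^*\Omega^1_{\Ascr/S}).
\]
Reduction modulo $p$ of the embedded Shimura datum gives a connected reductive
subgroup $G\subset\GL_{2g}$ over $\FF_p$ and a cocharacter $\chi$ of $G$
over $k$.

\subsection{The stack of $G$-zips}\label{zips}

Let $G\subset \GL_n$ be any connected reductive subgroup over $\FF_p$, and let
$\chi$ be any cocharacter of $G$ over $k$. For a $k$-algebra $R$, the relative
Frobenius $\varphi\colon G\to G$ acts on $G(R)$ by raising matrix entries to
the $p$-th power.

Let $P=P_+(\chi)$ and $Q=P_-(\chi^{(p)})$ be the parabolic subgroups given by
the non-negative weights of $\chi$ and the non-positive weights of its
Frobenius twist $\chi^{(p)}$. Write $x\mapsto\bar x$ and $y\mapsto \bar y$ for
the projections of $P$ and $Q$ onto their Levi subgroups, the centralizers of
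$\chi$ and $\chi^{(p)}$. In a basis of $k^n$ consisting of weight vectors for
$\chi$, ordered by weight, an element $x\in P(R)$ is block triangular and
$\bar x$ is its block diagonal part. The same holds for $y\in Q(R)$ with
$\chi^{(p)}$ in place of $\chi$. Writing $c_x:=\det(T-x)\in R[T]$, we therefore
have
\begin{equation}\label{blocks}
c_x=c_{\bar x},\qquad c_y=c_{\bar y}.
\end{equation}

The \emph{zip group}
\[
E:=\{(x,y)\in P\times Q\ ;\ \varphi(\bar x)=\bar y\}
\]
is smooth, being isomorphic to $P\times R_u(Q)$ as a scheme. It acts on $G$ by
$(x,y)\cdot z=xzy^{-1}$, and $\GZip^\chi$ is the quotient stack $[E\bs G]$
(\cite[Proposition 3.11]{PWZ2}). A character $\lambda$ of $E$ defines a line
bundle $\Lscr(\lambda)$ on this stack, and
$\Lscr(\lambda)^{\otimes m}=\Lscr(\lambda^m)$. If $C\subset G$ is an orbit,
with its reduced structure, then by definition
\begin{equation}\label{sections}
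H^0([E\bs C],\Lscr(\lambda))=
\{f\in\Ocal(C)\ ;\ f(h\cdot z)=\lambda(h)f(z)\text{ for }h\in E,\ z\in C\}.
\end{equation}

\subsection{Ekedahl-Oort strata}

Take $(G,\chi)$ as in \S1.1. The de Rham cohomology of $\Ascr$ defines a smooth
morphism $\zeta\colon S\to[E\bs G]$ (\cite{Zh}, \cite[\S5]{Wo}). We denote the
$E$-orbits in $G$ by $O^w$; until Section 4, the index $w$ is only a label. The
stratum $S^w$ is the preimage of $[E\bs O^w]$, so that $\zeta$ restricts to
\[
\zeta_w\colon S^w\longrightarrow[E\bs O^w].
\]
By the construction of $\zeta$, the $P$-torsor on $S$ induced through
$E\to P$ consists of trivializations of $H^1_{\rm dR}(\Ascr/S)$ that identify
the Hodge filtration $e^*\Omega^1_{\Ascr/S}$ with a fixed $P$-stable subspace
$F$. Taking determinants gives
\begin{equation}\label{hodge}
\omega_S=\zeta^*\Lscr(\lambda_\omega),\qquad
\lambda_\omega(x,y):=\det(x|_F)
\end{equation}
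(see also \cite{KW}). The proof of Theorem 1 uses nothing else about $S$.

\section{Equivariant line bundles on an orbit}

In the setting of \S\ref{zips}, let $z\in G(k)$, let $C$ be its orbit, and let
$A_z\subset E$ be its scheme-theoretic stabilizer.

\begin{lemma}\label{descent}
If a character $\nu$ of $E$ is trivial on $A_z$, then
$H^0([E\bs C],\Lscr(\nu))$ is one-dimensional, spanned by the nowhere vanishing
function $h\cdot z\mapsto\nu(h)$.
\end{lemma}

\begin{proof}
The orbit map $\pi\colon E\to C$ is surjective. It is generically flat because
$C$ is reduced, hence flat by homogeneity. If $h,h'\in E(R)$ have the same
image, then $h^{-1}h'\in A_z(R)$, so $\nu(h)=\nu(h')$. By faithfully flat
descent, $\nu=f\circ\pi$ for a morphism $f\colon C\to\GG_m$. By
\eqref{sections}, $f$ is a section of $\Lscr(\nu)$, and any section $f'$ equals
$f'(z)f$.
\end{proof}

\section{Hasse invariants on Ekedahl-Oort strata}

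Let $G\subset\GL_n$ and $\chi$ be as in \S\ref{zips}, and let $N$ be the
exponent of $\GL_n(\FF_p)$.

\subsection{Stabilizers}

\begin{proposition}\label{key}
Let $z\in G(k)$ and let $R$ be a $k$-algebra. Then $h^N=1$ for all
$h\in A_z(R)$.
\end{proposition}

\begin{proof}
An equality of matrices can be checked in the local rings of $R$, so we may
assume that $R$ is local. Write $h=(x,y)$, so that $x=zyz^{-1}$. Let $\sigma$
be the ring endomorphism of $R[T]$ that raises coefficients to the $p$-th
power. By \eqref{blocks},
\[
c_x=c_y=c_{\bar y}=c_{\varphi(\bar x)}=\sigma(c_{\bar x})=\sigma(c_x).
\]
Each coefficient $a$ of $c_x$ thus satisfies
$\prod_{i\in\FF_p}(a-i)=a^p-a=0$. As $R$ is local, all but one of these factors
are units, so $a\in\FF_p$.

Since $c_x(0)=\pm\det x\neq0$, the companion matrix of $c_x$ lies in
$\GL_n(\FF_p)$. Its minimal polynomial is $c_x$, which therefore divides
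$T^N-1$. By Cayley-Hamilton $x^N=1$, and then $y^N=z^{-1}x^Nz=1$.
\end{proof}

\subsection{Construction}

\begin{theorem}\label{stack}
For every $E$-orbit $C\subset G$, every character $\lambda$ of $E$ and every
$d\geq1$, the space
\[
H^0([E\bs C],\Lscr(\lambda)^{\otimes Nd})
\]
is one-dimensional, and its nonzero elements vanish nowhere.
\end{theorem}

\begin{proof}
Choose $z\in C(k)$. By Proposition \ref{key}, the character $\lambda^{Nd}$ is
trivial on the group scheme $A_z$. Apply Lemma \ref{descent}.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Take $n=2g$, $C=O^w$ and $\lambda=\lambda_\omega$ in Theorem \ref{stack}, and
let $f$ be a generator. By \eqref{hodge}, $\zeta_w^*f$ is a nowhere vanishing
section of $\omega_S^{\otimes Nd}$ on $S^w$.
\end{proof}

\begin{remark}
The finiteness of $\Pic([E\bs C])$, which is the intermediate step in
\cite[Theorem 3.1]{Ko}, was not needed, but it also follows. Indeed $[E\bs C]$
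is the classifying stack of $A_z$, so its Picard group is the character group
$X^*(A_z)$. Like the character group of any affine group scheme of finite type
over $k$, this group is finitely generated. It is killed by $N$, hence finite.
By Lemma \ref{descent}, Theorem \ref{stack} remains true with $N$ replaced by
the exponent of $X^*(A_z)$. For $C=O^w$ this exponent is the integer $N_w$ of
\cite{Ko}. We thus obtain exactly the sections constructed there, and we see
that $N_w$ divides $N$.
\end{remark}

\begin{remark}
Proposition \ref{key} is sharp in the stated generality: for $G=\GL_n$ and
trivial $\chi$, the stabilizer of $1$ is $\GL_n(\FF_p)$. On a given stratum, a
smaller power of $\omega_S$ may of course suffice. For the open stratum, $N_w$
is determined in \cite{KW}.
\end{remark}

\section{Consequences}

The deductions in this section are those of \cite{Ko}. We include them for
completeness.

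\subsection{Quasi-affineness}

The bundle $\omega_S$ is ample, being the pullback of the ample Hodge bundle of
the Siegel variety along a finite morphism. By Theorem 1, the structure sheaf
of $S^w$ is then ample. A noetherian scheme with ample structure sheaf is
quasi-affine (\cite[5.1.2]{EGA}), which proves Corollary 1.

\subsection{Nonemptiness in the projective case}

Only here do we use the classification of orbits. By \cite[\S1.2]{PWZ1}, they
are indexed by a subset of the Weyl group containing $1$, in such a way that
$\dim O^w=\dim P+\ell(w)$ and $O^1$ lies in the closure of every orbit. By
\cite{Zh}, a nonempty stratum $S^w$ has dimension $\ell(w)$.

Suppose that $S$ is projective, and choose a nonempty $S^w$ with $\ell(w)$
minimal. The orbits in the boundary of $O^w$ have smaller dimension, so their
strata are empty and $S^w$ is closed. Being projective and quasi-affine, $S^w$
is finite, whence $w=1$. The image of the smooth morphism $\zeta$ is thus an
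open set containing a point that lies in the closure of every point. So $\zeta$
is surjective, which proves Corollary 2.

\end{document}
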